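\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QED}{\hfill\rule{1.5ex}{1.5ex}}

\begin{document}

\title{Private Information Retrieval\\ from Coded and Colluding Servers at Rate $3/5$:\\ Simplifying a Counterexample by Sun and Jafar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the MDS-TPIR problem, $K$ messages are stored on $N$ servers by means of a $(K_c,N)$ MDS code, and a user must download one message while hiding its index from every group of $T$ servers. Sun and Jafar refuted the capacity conjecture of Freij-Hollanti, Gnilke, Hollanti and Karpuk by achieving the rate $3/5$ for $(K,N,T,K_c)=(2,4,2,2)$, where the conjecture predicts $4/7$. We give a short, self-contained proof of their theorem. The queries are read from two $3\times4$ tables whose rows act on separate pieces of a message, and each downloaded symbol is a queried symbol or a sum of two. Correctness comes down to three linear identities. Privacy comes down to the fact that, in either table, any two columns agree in exactly one row. The scheme has zero error and works over $\F_p$ for every odd prime $p$.
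\end{abstract}

\section{Introduction}

A private information retrieval (PIR) scheme \cite{CGKS} lets a user obtain one of $K$ messages from $N$ servers without disclosing which one. Its rate is the size of the message divided by the size of the download, and the capacity is the supremum of the rates that can be achieved. When every server holds all the messages and no servers collude, the capacity is
\begin{equation}\label{eq:cap}
\left(1+\rho+\cdots+\rho^{K-1}\right)^{-1}
\end{equation}
with $\rho=1/N$ \cite{SJ_PIR}. The same formula holds with $\rho=T/N$ if any $T$ servers may collude \cite{SJ_TPIR}, and with $\rho=K_c/N$ if replication is replaced by an MDS code of dimension $K_c$ \cite{BU}. The problem with both collusion and coding is called MDS-TPIR. For it, Freij-Hollanti, Gnilke, Hollanti and Karpuk proposed a common extension of these results.

\medskip
\noindent{\sc FGHK Conjecture \cite{FGHK}:} If $T+K_c\le N$, the capacity of MDS-TPIR is given by (\ref{eq:cap}) with $\rho=(T+K_c-1)/N$.
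\medskip

For $(K,N,T,K_c)=(2,4,2,2)$ the conjectured value is $4/7$. Sun and Jafar \cite{SJ} disproved the conjecture with a scheme of rate $3/5$. Their user masks each message with a random invertible $6\times6$ matrix, and shuffles each of eight lists of query vectors independently. The servers compress their answers with combining matrices, which must work for all shuffles. These matrices are found by a search over $\F_{349}$ and tested on $6^4$ cases, or else shown to exist over large fields by the Schwartz--Zippel lemma. Holzbaur et al.\ \cite{HFLH} later showed that the conjectured bound does hold for linear schemes of full support-rank, a class that excludes this counterexample.

The closest work to ours, and the simplest earlier treatment that we know, is the disguise-and-squeeze scheme of Sun, Tao, Xu and Zhang \cite{STXZ}. It extends the counterexample to $(2,N,2,K_c)$ with $N\ge K_c+2$. It also greatly reduces the field size by downloading unequal amounts from the servers. It retains the large masking matrices, the independent shuffles, and combining matrices (of Vandermonde type in the worked example of \cite{STXZ}) designed to withstand those shuffles.

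\subsubsection*{Summary of Contribution}

We prove the theorem of \cite{SJ} with a scheme that splits into small pieces. The new observation is that the queries for a message can be arranged in three rows, one for each way of dividing four servers into two pairs, so that any two servers find their common query vector \emph{in the same row}. The servers' lists then need not be shuffled separately: one rotation of the rows hides the position of the common vector from all six pairs of servers at once. Moreover, each row can act on its own four message symbols. Decoding and privacy are thus checked row by row, on four vectors in a plane. In place of combining matrices, the servers add neighboring symbols. For the instance $(2,4,2,2)$ the schemes compare as follows.
\begin{center}
\begin{tabular}{l|c|c|}
 & \cite{SJ} and \cite{STXZ} & This paper\\ \hline
Secret invertible matrices & two, of size $6\times6$ & six, of size $2\times2$\\
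Secret reorderings & eight permutations & two rotations\\
Field symbols in each query & $36$ & $12$\\
Compression of answers & combining matrices & sums of neighbors\\ \hline
\end{tabular}
\end{center}

Neither the rate nor the use of a small field is new, and several ideas are inherited. From \cite{SJ} we take the plan of giving every pair of servers one common query vector per message, and of making the $12$ undesired symbols span only $8$ dimensions. Our identities (\ref{eq:const}) and (\ref{eq:quad}) are theirs up to a change of basis, and (\ref{eq:quad}) is an instance of the star product of codes used in \cite{FGHK}. Letting the first servers return everything and the last server return only sums is the strategy of \cite{STXZ}. An answer that is unlocked by any one of its inputs, like that of our Server~3, appears in a binary example for $(2,3,2,2)$ in the appendix of \cite{SJ}. The proof below uses no result from these papers.

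\medskip
{\it Notation:} We write $[1:n]$ for $\{1,\dots,n\}$, and $X\sim Y$ when $X$ and $Y$ have the same distribution. A set used as a subscript denotes the tuple of variables with indices in that set. Query vectors $u,v$ are rows, data vectors $\mathbf{x},\mathbf{y}$ are columns, and bases are ordered.

\section{Problem Statement}

We use the model of \cite{SJ}. The messages $W_1,\dots,W_K$ are independent and uniform on $\F_p^L$, where $p$ is prime. Server $n\in[1:N]$ holds a share $W_{kn}$ of each $W_k$. A share has $L/K_c$ symbols, and any $K_c$ shares of $W_k$ determine $W_k$.

The user has private randomness $\mathcal{F}$, independent of the messages and of the desired index. To retrieve $W_k$, the user sends Server $n$ a query $Q_n^{[k]}$ computed from $k$ and $\mathcal{F}$. The server returns an answer $A_n^{[k]}$, which is a fixed function of the query and its stored shares. (The model also allows the servers to use public randomness, which we do not need.) The user then decodes $W_k$ from the answers and $\mathcal{F}$. For every set $\mathcal{T}$ of $T$ servers and all $k,k'\in[1:K]$, we require
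\begin{equation}\label{eq:privacy}
[\text{$T$-Privacy}]\qquad
\bigl(Q_{\mathcal{T}}^{[k]},A_{\mathcal{T}}^{[k]},W_{1\mathcal{T}},\dots,W_{K\mathcal{T}}\bigr)\sim
\bigl(Q_{\mathcal{T}}^{[k']},A_{\mathcal{T}}^{[k']},W_{1\mathcal{T}},\dots,W_{K\mathcal{T}}\bigr).
\end{equation}
The queries are independent of the messages, so (\ref{eq:privacy}) holds as soon as $Q_{\mathcal{T}}^{[k]}\sim Q_{\mathcal{T}}^{[k']}$.

The rate is $L/D$, where $D$ is the expected number of downloaded symbols. A rate $R$ is achievable if there are private schemes of rate at least $R$ whose error probability tends to $0$ as $L\to\infty$. One zero-error scheme is enough, since it can be repeated independently on longer messages.

\section{Proving the Counterexample}\label{sec:main}

The following is Theorem~1 of \cite{SJ}, stated for every prime $p$ for which its storage code is MDS.

\begin{theorem}\label{thm:main}
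Let $p$ be an odd prime. For MDS-TPIR with $(K,N,T,K_c)=(2,4,2,2)$ and the storage code $(x,y)\to(x,y,x+y,x+2y)$ over $\F_p$, the rate $3/5$ is achievable, with zero error and $L=12$. As $3/5>4/7$, the FGHK conjecture is false.
\end{theorem}

{\it Proof:} We describe the scheme, and then check its correctness, privacy and rate.

\subsection{Storage Code}

Cut each message into three \emph{stripes} of four symbols. A stripe is a pair $(\mathbf{x},\mathbf{y})$ of vectors in $\F_p^{2\times1}$, and its shares at Servers $1,2,3,4$ are
\[
\mathbf{x},\qquad \mathbf{y},\qquad \mathbf{x}+\mathbf{y},\qquad \mathbf{x}+2\mathbf{y}.
\]
Since $p$ is odd, we have the MDS property:
\begin{equation}\label{eq:mds}
\text{any two of }(1,0),\ (0,1),\ (1,1),\ (1,2)\text{ are linearly independent.}
\end{equation}

\subsection{Construction of Queries}

The user starts from one table for each message. Columns correspond to servers.
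\[
\begin{array}{c}
\text{Desired message}\\[3pt]
\begin{array}{|cccc|}\hline
u&u&v&v\\
u&v&u&v\\
u&v&v&u\\ \hline
\end{array}
\end{array}
\qquad\qquad
\begin{array}{c}
\text{Undesired message}\\[3pt]
\begin{array}{|cccc|}\hline
u&u&u&u\\
u&v&u+v&u+2v\\
u&v&u+v&u+2v\\ \hline
\end{array}
\end{array}
\]
Each table is randomized in two steps.
\begin{enumerate}
\item Rotate its rows cyclically by $0$, $1$ or $2$ places, chosen uniformly.
\item In each row, substitute for $(u,v)$ a fresh, uniformly random basis of $\F_p^{1\times2}$.
\end{enumerate}
The two rotations and six bases are independent, and they make up $\mathcal{F}$. The query to Server $n$ is column $n$ of the table for $W_1$, followed by column $n$ of the table for $W_2$.

\subsection{Combining the Answers}

Each server multiplies the vector in row $j$ by its share of stripe $j$ of the corresponding message. This gives it a symbol $a_j$ from $W_1$ and a symbol $b_j$ from $W_2$, for $j\in[1:3]$. In terms of their own six symbols, the servers answer as follows.
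\[
\begin{array}{ll}
\text{Servers 1 and 2:}& a_1,\ \ b_1,\ \ a_2,\ \ b_2,\ \ a_3,\ \ b_3\\[2pt]
\text{Server 3:}& a_1+b_1,\ \ b_1+a_2,\ \ a_2+b_2,\ \ b_2+a_3,\ \ a_3+b_3\\[2pt]
\text{Server 4:}& a_1+b_1,\ \ a_2+b_2,\ \ a_3+b_3
\end{array}
\]

\subsection{The Scheme is Correct}

For a given row of a table, let $(\mathbf{x},\mathbf{y})$ be its stripe and let $z_n$ be the symbol it produces at Server $n$. The constant row of the undesired table produces $u\mathbf{x}$, $u\mathbf{y}$, $u(\mathbf{x}+\mathbf{y})$, $u(\mathbf{x}+2\mathbf{y})$, so
\begin{equation}\label{eq:const}
z_3=z_1+z_2,\qquad z_4=z_1+2z_2.
\end{equation}
Each of its other two rows produces $u\mathbf{x}$, $v\mathbf{y}$, $(u+v)(\mathbf{x}+\mathbf{y})$, $(u+2v)(\mathbf{x}+2\mathbf{y})$, so
\begin{equation}\label{eq:quad}
z_4=u\mathbf{x}+2u\mathbf{y}+2v\mathbf{x}+4v\mathbf{y}=2z_3-z_1+2z_2.
\end{equation}

The user knows $\mathcal{F}$ and receives all symbols of Servers 1 and 2. By (\ref{eq:const}), these reveal one symbol of Server 3. The chain of five sums then reveals the other five. Next, (\ref{eq:const}) and (\ref{eq:quad}) give the three undesired symbols of Server 4, and subtracting them from its sums gives its three desired symbols.

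The user now has all four symbols of each desired row. In such a row, $u$ goes to two servers, so by (\ref{eq:mds}) the user learns $u\mathbf{x}$ and $u\mathbf{y}$. The other two servers give $v\mathbf{x}$ and $v\mathbf{y}$. As $(u,v)$ is a basis, this determines the stripe $(\mathbf{x},\mathbf{y})$.

\subsection{The Scheme is Private}

Fix two servers. In either table, \emph{their entries are equal in exactly one row, and linearly independent in the other two rows}. For the undesired table this follows from (\ref{eq:mds}). For the desired table it holds because the rows pair up the servers in the three possible ways, $12|34$, $13|24$ and $14|23$.

After the rotation, the row with equal entries is in a uniformly random position. After the substitution, its common entry ($u$ or $v$) is a uniformly random nonzero vector. In each of the other rows, the two entries are obtained from $(u,v)$ by a fixed change of basis. Such a change permutes the set of all bases, so these entries form a uniformly random basis. Given the rotation, the three rows are independent.

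This describes the distribution of the two columns completely, and the description is the same for both tables. Since the two messages use independent randomness, the queries to the two servers have the same distribution whichever message is desired. Hence (\ref{eq:privacy}) holds.

\subsection{The Rate is $3/5$}

The user downloads $6+6+5+3=20$ symbols and recovers $12$, so the rate is $3/5$.\QED

\section{Conclusion}

The counterexample of Sun and Jafar can be built from three stripes that are queried separately. The three pairings of four servers give independent desired symbols. One constant row and two copies of the storage code look the same to any two servers, but give redundant undesired symbols. By \cite[Theorem~2]{SJ}, no linear scheme for this storage code has a rate above $3/5$. We make no claim about nonlinear schemes, or about the general capacity of MDS-TPIR.

\section{Appendix}

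The two remarks below are not needed for Theorem~\ref{thm:main}.

\subsection{Other Storage Codes}

The proof applies to every linear $(2,4)$ MDS code over a finite field, a case also treated in \cite{STXZ}. Let Server $n$ hold $\alpha_n\mathbf{x}+\beta_n\mathbf{y}$, where the vectors $(\alpha_n,\beta_n)$ are pairwise linearly independent. Put $\alpha_nu+\beta_nv$ in column $n$ of the last two rows of the undesired table. In these rows $z_n=f(\alpha_n,\beta_n)$, where
\[
f(s,t)=(su+tv)(s\mathbf{x}+t\mathbf{y})
\]
is a binary quadratic form. A nonzero form of this kind vanishes on at most two lines through the origin. So $z_1,z_2,z_3$ determine $f$, and hence $z_4$, which replaces (\ref{eq:quad}). In the constant row, $(z_1,z_2,z_3,z_4)$ is a codeword of the storage code. So $z_1,z_2$ determine $z_3,z_4$, which replaces (\ref{eq:const}). The rest of Section~\ref{sec:main} is unchanged.

\subsection{Twelve-Bit Queries over $\F_3$}

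The user may scale each query vector so that its first nonzero coordinate is $1$. This multiplies each queried symbol by a nonzero constant known to the user, so the same decoding steps apply. Each new query is a fixed function of the old one, so privacy is preserved. A query vector now takes one of $p+1$ values. For $p=3$ it costs $2$ bits, and the whole query to a server costs $12$ bits.

\end{document}
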